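\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Online Total Completion Time Scheduling on Two Identical Machines:\\ A Simpler Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic non-preemptive online scheduling on two identical machines, where jobs arrive over time and the objective is the total completion time. Schwiegelshohn proposed a delayed form of the Shortest Processing Time first (SPT) rule with competitive ratio $1.54609\ldots$ and gave a matching lower bound. We give a simpler, self-contained proof of the guarantee, for the same algorithm and the exact constant. It takes a smallest counterexample and removes the last job on each machine of the offline schedule. A lemma on runs of consecutive jobs and linear estimates then yield a contradiction. We also show that the constant is the real root of $4R^3-9R^2+5R-1$.
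\end{abstract}

\section{Introduction}

In online total completion time scheduling, a job and its processing time become known at the submission time of the job. The algorithm may start the job at any later moment but cannot interrupt it. The algorithm is $R$-competitive if the sum of its completion times never exceeds $R$ times the offline optimum.

Starting a long job is risky because many short jobs may arrive immediately afterwards. Good algorithms therefore leave machines idle on purpose. On one machine, SPT with a delay proportional to the processing time achieves the optimal ratio $2$~\cite{HV96}. On two machines, the delay must also depend on the job running on the other machine. The main theorem of Schwiegelshohn~\cite{Sch22} states that such a rule achieves the ratio $1.54609\ldots$, and the same paper shows that no deterministic algorithm does better.

\subsection{Our Contribution}

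We give a new proof of this main theorem. The original proof is an induction on the number of inversions of the SPT order. It distinguishes many scenarios, singles out worst-case job sequences for them, evaluates these sequences numerically, and then recombines old and new jobs.

Our proof needs neither inversions nor worst-case sequences. We allow the offline schedule to reserve more time for a job than the job needs. This stronger statement lets us reassign offline time slots to other jobs, and so it supports an induction that removes the last slot of each machine. These two slots pay for two jobs of the online schedule and for the idle time suffered by the jobs between them.

We use no result of~\cite{Sch22}. Its lower bound, its extension to an even number of machines, and its result on weights are separate theorems that we do not revisit.

\subsection{Related Work}

The closest work is~\cite{Sch22}, and we know of no other proof of its main theorem. The algorithm and the constant are taken from there, and Lemma~\ref{lem:pattern} is an integral form of its key pattern calculation.

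For one machine, Hoogeveen and Vestjens~\cite{HV96} and Phillips, Stein, and Wein~\cite{PSW98} gave $2$-competitive algorithms. Anderson and Potts~\cite{AP04} extended the ratio to weighted jobs. For parallel machines, Vestjens~\cite{Ves97} proved lower bounds, including $1.520$ for two machines. Upper bounds are due to Megow and Schulz~\cite{MS04}, Correa and Wagner~\cite{CW09}, and Sitters~\cite{Sit10}, among others.

Several of our tools are classical. Hoogeveen and Vestjens~\cite{HV96} also argue with a smallest counterexample. The decomposition into layers and blocks in Lemma~\ref{lem:run} follows the mean busy time technique of Goemans et al.~\cite{GQSSW02}, and the offline bound for a block goes back to Eastman, Even, and Isaacs~\cite{EEI64}. Charging the total work to the last jobs of the machines, and exchanging long jobs for short ones, are the ideas behind the optimality of SPT without submission times~\cite{CMM67}.

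\subsection{Outline}

Section~\ref{sec:notations} fixes the notations and constants. Section~\ref{sec:pattern} contains the inequality behind the delay rule. Section~\ref{sec:algorithm} describes the algorithm, states the theorem, and proves it with the help of two more lemmas.

\section{Notations}
\label{sec:notations}

We number the jobs $1,\dots,n$ in the order in which the online schedule starts them. Job $j$ has processing time $p_j>0$ and runs in $[S_j,C_j)$. We put $S_0=0$. Let $e_j$ be the first time at or after $S_j$ at which the machine not used by $j$ has finished its jobs of smaller index. A time is \emph{idle} if at most one job is running.

For a target ratio $R\in(1,2)$, let $\eps=R-1$, $s=\sqrt{\eps}$, $\lambda=(1+s)/2$, and
\[
\sigma(a,b)=\lambda\min\{a,b\}+(1-\lambda)\max\{a,b\}.
\]
Further, let
\[
t_1=\frac{1-\lambda}{\eps},\qquad \alpha=\frac{\lambda}{\eps+\lambda},\qquad \beta=(1-\alpha)t_1,\qquad \gamma=\frac{t_1}{1+t_1},\qquad t_2=\alpha(1+t_1)+\beta .
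\]
The algorithm starts two unit jobs submitted at time $0$ at the times $t_1$ and $t_2$. As in~\cite{Sch22}, we fix $R$ by requiring that this instance has ratio exactly $R$, that is,
\begin{equation}\label{eq:R}
t_1+t_2=2\eps .
\end{equation}
After clearing denominators, \eqref{eq:R} reads $(2s^3-s^2+s-1)(2s^3+2s^2+s+1)=0$. Its only positive root is $s=0.738983\ldots$, and $R$ is the real root of $4R^3-9R^2+5R-1$. To six decimals,
\[
\eps=0.546097,\quad \lambda=0.869492,\quad t_1=0.238984,\quad \alpha=0.614226,\quad \beta=0.092194,\quad \gamma=0.192887 .
\]
All decimal coefficients in later inequalities are rounded in the safe direction.

\section{Key Pattern}
\label{sec:pattern}

Suppose that the machines become available at times $a\le b$ and then work without idling. If the jobs started so far have total processing time $w$, the next job starts no later than
\[
f(w)=\min\{a+w,\ (a+b+w)/2\}.
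\]
For a stream of infinitesimal jobs, the key pattern of~\cite{Sch22}, this bound is exact.

\begin{lemma}\label{lem:pattern}
For all $W\ge 0$, we have $\int_0^W f(w)\,dw\le \sigma(a,b)\,W+RW^2/4$.
\end{lemma}

\begin{proof}
Let $\Delta=b-a$, so that $\sigma(a,b)=a+(1-s)\Delta/2$. The right side minus the left side equals $(sW-\Delta)^2/4$ if $W\ge\Delta$. It equals $(1-s)W\bigl(2\Delta-(1+s)W\bigr)/4$ if $W\le\Delta$.
\end{proof}

If such a stream is submitted at time $t$, the corresponding offline integral is $tW+W^2/4$. Hence the stream cannot force a ratio above $R$ as long as $Rt\ge\sigma(a,b)$.

\section{Algorithm}
\label{sec:algorithm}

We say that a length $y$ \emph{fits at time $t$ against} $c\ge t$ if
\[
Rt\ge\sigma(c,t+y).
\]
At an idle time $t$, we always take $c$ to be the completion time of the running job, or $c=t$ if no job is running. If $y$ fits at $t$ against $c$, then every $y'\le y$ fits at every $t'\ge t$ against $\max\{c,t'\}$.

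\begin{quote}
\textbf{Algorithm.} Whenever a machine is free and the shortest submitted, unstarted job fits, start this job.
\end{quote}

This is Algorithm~2 of~\cite{Sch22} for two machines. Section~5.1 of that paper gives the earliest start time of a job of length $y$ as the solution of $2Rt=c+(t+y)-s\,|c-(t+y)|$, and as $t_1y$ if both machines are free. The right side of this equation is $2\sigma(c,t+y)$.

We call a two-machine schedule \emph{safe} if every job fits when it starts:
\begin{equation}\label{eq:safe}
RS_j\ge\sigma(e_j,C_j).\qquad\text{In particular, } S_j\ge t_1p_j \text{ and } S_j\ge\gamma C_j .
\end{equation}
If $y$ does \emph{not} fit at $t$ against $c$, then $Rt<(1-\mu)c+\mu(t+y)$ for all $\mu\in[1-\lambda,\lambda]$. The choices $\mu=\lambda,\ R/2,\ \eps,\ 1-\lambda$ give
\begin{align}
t&\le\gamma c+1.2851\,y, \label{eq:u1}\\
t&\le 0.294\,c+y, \label{eq:u2}\\
t&\le(1-\eps)c+\eps y, \label{eq:u3}\\
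t&<\alpha c+\beta y. \label{eq:u4}
\end{align}
Moreover, in this situation
\begin{equation}\label{eq:u5}
t<t_1y \ \text{ if } c=t,\qquad\qquad t<y/\eps \ \text{ if } c\le t+y .
\end{equation}

\subsection{Two Machine Environment}

\begin{theorem}[Schwiegelshohn~\cite{Sch22}]\label{thm:main}
The algorithm is $R$-competitive for the total completion time on two identical machines, where $R=1.54609\ldots$ is given by~\eqref{eq:R}.
\end{theorem}

We prove a stronger statement. Fix a safe schedule. A \emph{slot} is an interval $[S^*,S^*+\ell)$ with $S^*\ge0$ on one of two offline machines. Its \emph{value} is $RS^*+\eps\ell$. It is \emph{valid for job $j$} if
\begin{itemize}
\item $p_j\le\ell$, and $p_k\le\ell$ for every $k<j$ with $S_k>S^*$, and
\item $\ell$ fits at no idle time in $[S^*,S_j)$.
\end{itemize}
We say that the slot \emph{waits} during $[S^*,S_j)$. A \emph{plan} gives every job $j$ a valid slot with start $S_j^*$, length $\ell_j$, and value $V_j$, such that slots on the same machine are disjoint. The \emph{excess} of a job set $Z$ is $E(Z)=\sum_{j\in Z}(S_j-V_j)$.

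\begin{proposition}\label{prop:plan}
Every plan for a safe schedule satisfies $E(\{1,\dots,n\})\le0$.
\end{proposition}

This implies Theorem~\ref{thm:main}. The schedule of the algorithm is safe. An optimal schedule is a plan for it with $\ell_j=p_j$, because job $j$ has been submitted by time $S_j^*$. For this plan, $S_j-V_j=C_j-R(S_j^*+p_j)$.

Two rules for moving slots follow directly from the definition.
\begin{itemize}
\item[(X1)] A slot that is valid for job $k$ is valid for every job $j<k$ whose processing time is at most the length of the slot.
\item[(X2)] Let $j<k$ and $\ell_j>\ell_k$. Suppose that the jobs $j,\dots,k-1$ have processing times at most $\ell_k$ and that $\ell_k$ fits at no idle time in $[S_j,S_k)$. Then $j$ and $k$ may exchange their slots. Both conditions hold if $S_k^*<S_j$.
\end{itemize}

The next lemma bounds the excess of a run of consecutive jobs.

\begin{lemma}\label{lem:run}
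Let $Z=\{g+1,\dots,g'\}$ be jobs with valid slots that start at or after $S_g$ and have total length $z$.
\begin{itemize}
\item[(a)] If no slot of $Z$ waits at an idle time, then $E(Z)\le0$.
\item[(b)] If slots of $Z$ wait at idle times only while job $g$ is running, then $E(Z)\le1.118\,z$. If, in addition, they all lie on one machine, then $E(Z)\le\eps z$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (X2) as long as there are $j<k$ in $Z$ with $\ell_j>\ell_k$ and $S_k^*<S_j$. This preserves $E(Z)$ and the hypotheses. It terminates because the sequence of lengths decreases lexicographically. Now write
\begin{equation}\label{eq:layers}
E(Z)=\int_0^\infty\ \sum_{j\in Z:\ \ell_j\le\theta}\ell_j(S_j-V_j)\ \frac{d\theta}{\theta^2}.
\end{equation}
Fix $\theta$ and split the jobs of the inner sum into \emph{blocks}, that is, maximal sets of consecutive jobs with no idle time between their starts. Consider a block $Q$ with first job $k$ and total slot length $W$, and let $E_Q=\sum_{j\in Q}\ell_j(S_j-V_j)$.

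Let $w_j$ be the total slot length of the jobs before $j$ in $Q$. Then $S_j\le f(w_j)$ for $(a,b)=(S_k,e_k)$. Since $f$ has slope at least $1/2$,
\[
\sum_{j\in Q}\ell_jS_j\le\int_0^W f(w)\,dw-\frac14\sum_{j\in Q}\ell_j^2 .
\]
Suppose that all slots of $Q$ start at or after $\rho$. At most two of them overlap at any time, so $\sum_{j\in Q}\ell_j(S_j^*+\ell_j/2)\ge\rho W+W^2/4$. As $V_j\ge R(S_j^*+\ell_j/2)-\ell_j/4$, Lemma~\ref{lem:pattern} gives
\begin{equation}\label{eq:block}
E_Q\le\bigl(\sigma(S_k,e_k)-R\rho\bigr)W .
\end{equation}

If $[S_{k-1},S_k)$ contains no idle time, then $k-1=g$ or $\ell_{k-1}>\theta$, and we may take $\rho=S_{k-1}$. Here $\{S_k,e_k\}=\{C_{k-1},e_{k-1}\}$, so $E_Q\le0$ by~\eqref{eq:safe}. If no slot of $Q$ starts before $S_k$, we take $\rho=S_k$ and again obtain $E_Q\le0$. In every other block, a slot waits at the idle times just before $S_k$. This proves~(a).

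For (b), consider such a remaining block. Then $e_k=C_g$. Let $\pi\le\theta$ be the shortest length of a slot of $Z$ that waits just before $S_k$. This length does not fit there, so \eqref{eq:u1} and $S_g\ge\gamma C_g$ give $S_k-S_g\le1.2851\,\pi$. Since $RS_g\ge\sigma(S_g,C_g)$, inequality~\eqref{eq:block} with $\rho=S_g$ yields
\[
E_Q\le\lambda(S_k-S_g)W\le1.118\,\pi W .
\]
If all slots lie on one machine, we use $S_j\le S_k+w_j$ and $\sum_{Q}\ell_jS_j^*\ge S_gW+\sum_{Q}\ell_jw_j$ instead, where $\sum_Q\ell_jw_j=(W^2-\sum_Q\ell_j^2)/2$. By~\eqref{eq:u2} and $R\gamma>0.294$, we have $S_k-RS_g\le\pi$. As $Q$ contains a slot of length at least $\pi$,
\[
E_Q\le(S_k-RS_g)W-\frac{\eps}{2}\Bigl(W^2+\sum_{j\in Q}\ell_j^2\Bigr)\le\pi W-\eps\pi W\le\eps\pi W .
\]
For a given job $j$, the number $\pi$ is determined by the last idle period before $S_j$ and does not depend on $\theta$. Since $\int_\pi^\infty\pi\,\theta^{-2}\,d\theta=1$, job $j$ accounts for at most $1.118\,\ell_j$, respectively $\eps\ell_j$, in~\eqref{eq:layers}.
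\end{proof}

The last lemma says that short jobs are delayed after the start of a long job only if the other machine was free well before the long job ended.

\begin{lemma}\label{lem:other}
Let $y\le p_g$, and let $t\ge S_g$ be an idle time at which $y$ does not fit. If all jobs after $g$ that start by time $t$ have processing times at most $y$, then $e_g\le\alpha C_g+\beta y<C_g$.
\end{lemma}

\begin{proof}
The last inequality holds since $\alpha+\beta<1$. The length $y$ fits at $S_g$ against $e_g$, so $t\ge e_g$. If $t<C_g$, the claim follows from~\eqref{eq:u4}. Otherwise $C_g\le t<y/\eps$ by~\eqref{eq:u5}. From~\eqref{eq:safe} we get $\lambda\min\{e_g,C_g\}+(1-\lambda)C_g\le R(C_g-y)$. Hence
\[
\min\{e_g,C_g\}\le1.629\,C_g-1.778\,y\le\alpha C_g+\beta y. \qedhere
\]
\end{proof}

\subsection{The Smallest Counterexample}

\begin{proof}[Proof of Proposition~\ref{prop:plan}]
Take a counterexample with the fewest jobs. Among all valid assignments of its slots to its jobs, choose one that maximizes $\ell_n$. Put $x=\ell_n$ and $T=S_n$. We have $n\ge2$, because $S_1\le\max\{S_1^*,t_1\ell_1\}\le V_1$.

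\medskip\noindent\emph{Step 1: the final segment.}
Let $k\le n$ be the largest index that satisfies (i) or (ii) below, with (i) taking precedence.
\begin{itemize}
\item[(i)] The length $x$ fits at an idle time in $[S_{k-1},S_k)$. Put $r=S_k$.
\item[(ii)] $k\ge2$ and $p_{k-1}>x$. Put $h=k-1$ and $r=S_h$.
\item[(iii)] If there is no such index, put $k=1$ and $r=0$.
\end{itemize}
Let $K=\{k,\dots,n\}$. Let $K^+=K\cup\{h\}$ in case (ii), and $K^+=K$ otherwise.

All jobs of $K$ have processing times at most $x$, and $x$ fits at no idle time in $[r,T)$. By (X2) and the choice of $\ell_n$, all slots of $K$ have length at most $x$. By validity, they start at or after $r$. Moreover,
\begin{equation}\label{eq:single}
V_j<T\qquad\text{for all } j\in K .
\end{equation}
Otherwise we could delete job $n$ and the slot of $j$, give the slot of $n$ to $j$ if $j\ne n$, and obtain a smaller counterexample by (X1).

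The interval $[r,T)$ contains an idle time, since otherwise Lemma~\ref{lem:run}(a) would allow us to delete $K$. Let $u$ be the supremum of the idle times before $T$. Let $i$ be the job that runs just before $u$, and let $c=C_i$. If there is no such job, let $i$ be a dummy job with $S_i=C_i=u$ that precedes the jobs starting at $u$. By continuity, \eqref{eq:u1}--\eqref{eq:u5} hold with ``$\le$'' for $t=u$ and $y=x$. Let $w'$ be the total processing time of the jobs other than $n$ that start at or after $u$. Both machines are busy in $[u,T)$, so
\begin{equation}\label{eq:loads}
T\le u+w',\qquad 2T\le T+e_n\le u+c+w' .
\end{equation}

\medskip\noindent\emph{Step 2: the two last slots.}
The set $K^+$ has at least two jobs. On each machine, consider the last slot of $K^+$. If all slots of $K^+$ lie on one machine, we regard the final one as lying on the other machine. Let $\tau_1,\tau_2$ be the starts of these two \emph{last slots}, $D$ the sum of their end times, and $V$ the sum of their values. Then
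\begin{equation}\label{eq:value}
V=\tau_1+\tau_2+\eps D .
\end{equation}
Let $\bar w\ge w'$ be the total processing time of the jobs strictly between $i$ and $n$. Let
\[
X=\sum_{j\in K^+}\ell_j-\sum_{j\in K^+\setminus\{n\}}p_j\ \ge\ x .
\]
We claim that there is a number $H\le c$ with
\begin{equation}\label{eq:pair}
D\ge H+\bar w+X\qquad\text{and}\qquad u+c\le RH+\eps x .
\end{equation}
For $H=c$, the second inequality follows from~\eqref{eq:u3} and $\eps>1/2$. Let $P$ be the total processing time of the jobs of $K^+$ up to and including $i$. In cases (i) and (ii) we have $r\ge t_1x$, so by~\eqref{eq:u5} some job runs at every time in $[r,c)$.

In case (i), $x$ fits at $r$ against $e_k$. Thus the idle times in $[r,T)$ are at least $e_k$, and~\eqref{eq:u5} gives $r<x/\eps$. So $\min\{e_k,r+x\}\le Rr<r+x$, and hence $e_k\le 2r$. It follows that $D\ge2r+P+\bar w+X\ge c+\bar w+X$.

In case (ii), Lemma~\ref{lem:other} gives $e_h<C_h$, so $P\ge c-r$. The machine without the slot of $h$ processes only slots of $K$. Hence $D\ge r+P+\bar w+X\ge c+\bar w+X$. In both cases we take $H=c$.

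In case (iii), we take $H=\min\{c,P\}$. Since $D\ge P+\bar w+X$, it remains to prove $u+c\le RP+\eps x$. Some job runs at every time in $[t_1x,c)$. If $c>(1+t_1)x$, then $e_i\ge S_i\ge c-x>t_1x$. All jobs before $i$ end by time $e_i\le c$, so by~\eqref{eq:u4} two jobs of index at most $i$ run throughout $[\alpha e_i+\beta x,\,e_i)$. This interval has length $(1-\alpha)(e_i-t_1x)$. Therefore
\[
RP+\eps x-u-c\ \ge\ R\Bigl(c-t_1x+(1-\alpha)\max\{0,\,c-(1+t_1)x\}\Bigr)+\eps x-(1+\alpha)c-\beta x .
\]
As a function of $c$, the right side decreases up to $c=(1+t_1)x$ and increases afterwards, since $R<1+\alpha<R(2-\alpha)$. Its minimum is $(2\eps-t_1-t_2)x=0$ by~\eqref{eq:R}. This proves~\eqref{eq:pair}.

\medskip\noindent\emph{Step 3: removing the last slots.}
At least one last slot belongs to a job of $K$. Unless $n$ already holds a last slot, exchange the slots of this job and $n$. Let $g$ be the holder of the other last slot. As long as some $j$ with $g<j<n$ holds a slot of length at least $p_g$, exchange the slots of $g$ and $j$ and let $j$ take the role of $g$. By (X1), all jobs other than $g$ and $n$ now hold valid slots. There are two possibilities:
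\begin{itemize}
\item $g=h$, and $h$ still holds its own slot.
\item $g\in K$, so that $p_g\le x$, and both last slots originally belonged to $K$.
\end{itemize}
Put $v=S_g$, $b=C_g$, and $Z=\{g+1,\dots,n-1\}$. Let $w$ be the total processing time of $Z$, and let $z\ge w$ be the total length of the slots that $Z$ now holds. These slots are shorter than $p_g$, so they start at or after $v$. The jobs $1,\dots,g-1$ are not a counterexample, and hence
\begin{equation}\label{eq:goal}
V<v+T+E(Z).
\end{equation}

Suppose that no slot of $Z$ waits at an idle time, so that $E(Z)\le0$. The last slots have total length at most $p_g+X$, because every other slot of $K^+$ is at least as long as the job that holds it. Using \eqref{eq:pair}, \eqref{eq:loads}, and $e_n\ge C_g$, we get
\[
V\ge RD-p_g-X\ge u+c+\bar w-p_g\ge T+e_n-p_g\ge T+v,
\]
which contradicts~\eqref{eq:goal}. So some slot of $Z$ waits at an idle time. In particular, $Z\neq\emptyset$ and $u>v$. The slots of $Z$ precede the last slots of their machines. Thus
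\begin{equation}\label{eq:tau}
\tau_1+\tau_2\ge v+z,\qquad\text{and}\qquad \tau_1+\tau_2\ge 2v+z\ \text{ if $Z$ has slots on both machines.}
\end{equation}
If $g\in K$, the original slots of $g$ and $n$ are too long to be held by $Z$, so
\begin{equation}\label{eq:DK}
D\ge p_g+z+x .
\end{equation}

We next show that
\begin{equation}\label{eq:late}
2T>0.596\,b+\eps x+Rw .
\end{equation}
If $g\in K$, then \eqref{eq:single}, \eqref{eq:value}, \eqref{eq:tau}, and \eqref{eq:DK} give $2T>V\ge v+\eps p_g+\eps x+Rw$. This suffices since $v\ge\gamma b$.

If $g=h$, consider the original plan. Let $L_1$ and $L_2$ be the ends of the final slots of $K$ on the machine with the slot of $h$ and on the other machine, respectively. Put $L_1=v$ if there is no such slot. Then $L_1+L_2\ge2v+w+x$. By~\eqref{eq:single}, we have $RL_2<T+x$, and $RL_1<T$ if $L_1=v$. Now let $L_1$ be the end of the slot of some $j\in K$. Delete this slot and job $n$ as in the proof of~\eqref{eq:single}, and move the subsequent slots of that machine, up to and including the slot of $h$, earlier by $\ell_j$. The moved slots belong to jobs started by time $v$ and still start at or after $v$, so they remain valid. The total value drops by at least $V_j+R\ell_j\ge RL_1$, so minimality again gives $RL_1<T$. Altogether $2T>R(2v+w+x)-x$, and \eqref{eq:late} follows from $2R\gamma>0.596$.

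\medskip\noindent\emph{Step 4: the case $u>b$.}
Lemma~\ref{lem:other} with $y=\min\{x,p_g\}$ gives $e_g\le\alpha b+\beta x$ and $e_g<b$. So $i$ is in $Z$ or is the dummy job, and $b<u\le x/\eps$ by~\eqref{eq:u5}. Let $t^\circ=\max\{\alpha b+\beta x,\ t_1x\}$. At every time in $[t^\circ,c)$, a job of $Z$ that started before $u$ is running. This follows from~\eqref{eq:u4} before time $b$ and from~\eqref{eq:u5} afterwards. Hence $w\ge w'+c-t^\circ$.

Add the bounds on $T$ and $2T$ in~\eqref{eq:loads} with the weights $2\eps$ and $1-\eps$, and use $c\ge(u-\beta x)/\alpha$ and $u>b$. This gives
\[
2T\le R(u+w')+(1-\eps)c\le R(w+t^\circ+u)-2\eps c\le Rw+Rt^\circ-0.232\,b+0.164\,x .
\]
The right side is at most $Rw+0.534\,x$ if $t^\circ=t_1x$, and at most $Rw+0.718\,b+0.307\,x$ otherwise. As $b\le1.832\,x$, both bounds contradict~\eqref{eq:late}.

\medskip\noindent\emph{Step 5: the case $u\le b$.}
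Now $i=g$, $c=b$, and $\bar w=w$, and Lemma~\ref{lem:run}(b) applies to $Z$.

First let the slots of $Z$ lie on one machine. From~\eqref{eq:pair} and $H\le c$ we get $u\le\eps(H+x)$. Then \eqref{eq:value}, \eqref{eq:tau}, and \eqref{eq:loads} give
\[
V\ge v+z+\eps(H+w+x)\ge v+(u+w)+\eps z\ge v+T+E(Z),
\]
which contradicts~\eqref{eq:goal}.

Finally, let $Z$ have slots on both machines. By \eqref{eq:loads} and \eqref{eq:u3}, we have $2T\le1.454\,b+\eps x+w$. Together with~\eqref{eq:late}, this gives $w\le1.572\,b$ and therefore
\begin{equation}\label{eq:T}
T\le0.841\,b+0.274\,x+0.428\,w .
\end{equation}
We have $E(Z)\le1.118\,z$ and $R-1.118>0.428$. If $g=h$, let $y$ be the length of the last slot held by $n$. Then $z+y\ge w+x$ and $V\ge R(2v+z)+\eps(p_g+y)$, so
\[
V-v-E(Z)\ge Rv+\eps b+0.428\,(z+y)\ge0.844\,b+0.428\,(w+x).
\]
If $g\in K$, then \eqref{eq:value}, \eqref{eq:tau}, \eqref{eq:DK}, and $x\ge p_g$ give
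\[
V-v-E(Z)\ge v+\eps(p_g+x)+0.428\,w\ge v+0.818\,p_g+0.274\,x+0.428\,w,
\]
and $v+0.818\,p_g\ge0.853\,b$ because $v\ge\gamma b$. In both cases \eqref{eq:T} yields $V-v-E(Z)\ge T$, which contradicts~\eqref{eq:goal}. This proves Proposition~\ref{prop:plan} and hence Theorem~\ref{thm:main}.
\end{proof}

\end{document}
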